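# A short proof of the coarse splitting theorem for stable mixed commutator length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finitely generated group and $N$ a normal subgroup with nilpotent quotient. Kawasaki, Kimura, Maruyama, Matsushita and Mimura proved that $[G,N]$, with the stable mixed commutator length, is isomorphic as a coarse group to $\mathbb Z^n\times[G,G]$, where $n$ is the dimension of the space of non-extendable quasimorphisms. We give a short direct proof whose only input beyond textbook facts is Bavard duality. The proof also gives a quasi-isometry and an explicit coarse kernel. Combined with a theorem of Roman'kov, it extends to arbitrary $G$ with $G/N$ polycyclic.

## 1. Introduction

### 1.1. Definitions

Let $N$ be a normal subgroup of $G$, and write $[a,b]=aba^{-1}b^{-1}$. For $x\in[G,N]$, let $\operatorname{cl}_{G,N}(x)$ be the least number of commutators $[g,y]$, with $g\in G$ and $y\in N$, whose product is $x$. Put
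$$\operatorname{scl}_{G,N}(x)=\lim_{m\to\infty}\frac{\operatorname{cl}_{G,N}(x^m)}{m},\qquad d_{G,N}(x,y)=\operatorname{scl}_{G,N}(x^{-1}y).$$
When $N=G$ we write $\operatorname{cl}_G$, $\operatorname{scl}_G$ and $d_G$. The distance $d_{G,N}$ is symmetric and bi-invariant. By (F2) below, it satisfies the triangle inequality up to an additive error $1/2$, which does not affect coarse notions. We give $\mathbb Z^n$ and $\mathbb R^n$ the $\ell^1$-norm $\|\cdot\|$, and products the sum of the distances.

A real function $f$ on a group is a *quasimorphism* if its *defect* $D(f)=\sup_{x,y}|f(xy)-f(x)-f(y)|$ is finite. It is *homogeneous* if $f(x^m)=mf(x)$ for all $x$ and all $m\in\mathbb Z$. Let $\mathrm Q(G)$ be the space of homogeneous quasimorphisms on $G$. Let $\mathrm Q(N)^G$ be the space of those on $N$ that are invariant under conjugation by $G$, and $\mathrm H^1(N)^G$ its subspace of homomorphisms. Elements of $\mathrm H^1(N)^G$ vanish on $[G,N]$. Set
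$$\mathrm W(G,N)=\mathrm Q(N)^G\big/\bigl(\mathrm H^1(N)^G+\mathrm Q(G)|_N\bigr).$$

We use the language of coarse groups [8], specialized to groups with bi-invariant distances.

- Two maps are *close* if they are at uniformly bounded distance. A map is *coarsely surjective* if a bounded neighbourhood of its image is the whole target.
- A map $f$ is a *coarse homomorphism* if each bound on $d(x,y)$ gives a bound on $d(f(x),f(y))$, and $d(f(xy),f(x)f(y))$ is uniformly bounded.
- Such an $f$ is a *coarse embedding* if each bound on $d(f(x),f(y))$ gives a bound on $d(x,y)$. It is a *coarse isomorphism* if it is moreover coarsely surjective.
- A *coarse kernel* of $f\colon X\to Y$ is a coarse homomorphism $j\colon K\to X$ with three properties: $j$ is a coarse embedding, $f(j(K))$ is bounded, and every subset of $X$ with bounded image lies in a bounded neighbourhood of $j(K)$.
- A coarse kernel $j$ is *splitting* if it has a *retraction*, that is, a coarse homomorphism $r\colon X\to K$ with $r\circ j$ close to the identity.

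### 1.2. The theorem and earlier work

Let $\iota\colon([G,N],d_{G,N})\to([G,G],d_G)$ be the inclusion.

**Theorem** (Kawasaki–Kimura–Maruyama–Matsushita–Mimura [7, Theorem A]). *Let $G$ be finitely generated and $G/N$ nilpotent. Then $n=\dim_{\mathbb R}\mathrm W(G,N)$ is finite, and:*

1. *$\iota$ is coarsely surjective;*
2. *$\iota$ has a splitting coarse kernel $j\colon\mathbb Z^n\to[G,N]$;*
3. *for any retraction $r$ of $j$, the map $(r,\iota)\colon[G,N]\to\mathbb Z^n\times[G,G]$ is a coarse isomorphism.*

The same authors had obtained the finiteness of $n$ by cohomological methods in [4]. They had also determined the coarse kernel in special cases, including $N=[G,G]$, in [5], and for rational chains in [6].

To my knowledge, [7] contains the only previous proof of the full theorem. That proof embeds $[G,N]$ in a Banach space of chains and applies the refined duality theorem of [6] and the closed range theorem. It treats consecutive terms of the lower central series by constructing limits of chains and approximating them by group elements. It then assembles these steps using exact sequences of coarse groups, and finally passes from a term of the series to $N$.

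### 1.3. What is new

Our proof needs none of those steps. Write $G=F/R$ with $F$ free, and let $M$ be the full preimage of $N$ in $F$. We make three observations.

- The group $F/[F,M]$ is nilpotent, so it has finite commutator width. This one fact gives coarse surjectivity and also produces the elements of the coarse kernel.
- The relators in $R\cap[F,F]$ detect $\mathrm W(G,N)$ for the given $N$. There is no need to pass through intermediate subgroups.
- An averaging formula gives an explicit bound on defects. With this bound, finite-dimensional linear algebra replaces the Banach space arguments.

We keep two ideas from [5, 7]. One is to evaluate on relators the homomorphism part of a quasimorphism pulled back to $F$, which is called its *core* there. The other is to use a dual basis of quasimorphisms as the retraction. No result of [4, 5, 6, 7] is assumed.

The argument also gives the following.

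**Complements.**

- (a) *The retraction $r$ can be chosen so that $(r,\iota)$ is a quasi-isometry.*
- (b) *If $g_1,\dots,g_k$ generate $G$, then $j(\mathbb Z^n)$ is at finite Hausdorff distance from*
$$[G,N]\cap\bigl\{[a_1,g_1]\cdots[a_k,g_k] : a_1,\dots,a_k\in G\bigr\}.$$
- (c) *The Theorem and (a) hold for every group $G$, finitely generated or not, such that $G/N$ is polycyclic.*

### 1.4. Facts used

**(F1)** [2, §2.2] For a quasimorphism $f$, the limit $\bar f(x)=\lim_m f(x^m)/m$ exists, is homogeneous, and satisfies $|\bar f-f|\le D(f)$. Hence $D(\bar f)\le4D(f)$. Homogeneous quasimorphisms are conjugation invariant.

**(F2)** (Bavard duality: [1] for $N=G$, and [3, Theorem 1.2] in general.) For any group $G$, normal subgroup $N$ and $x\in[G,N]$, the number $\operatorname{scl}_{G,N}(x)$ is the least $t\ge0$ such that
$$|\mu(x)|\le2tD(\mu)\quad\text{for all }\mu\in\mathrm Q(N)^G.$$

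**(F3)** Subgroups of finitely generated nilpotent groups are finitely generated [9, §5.2]. Every solvable group $\Gamma$ is amenable: there is a right-invariant mean $\int\cdot\,d\gamma$ on the bounded real functions on $\Gamma$.

## 2. Three lemmas

The first lemma is classical; see [11, §1.2].

**Lemma 1.** *If a nilpotent group $P$ is generated by $s_1,\dots,s_k$, then every element of $[P,P]$ has the form $[a_1,s_1]\cdots[a_k,s_k]$ with $a_i\in P$.*

*Proof.* We induct on the class $c$, the abelian case being trivial. Let $P_{c-1}\supset P_c$ be the last two nontrivial terms of the lower central series. Since $P_c$ is central, for $b\in P_{c-1}$ and $a,p,q\in P$ we have
$$[ab,p]=[a,p][b,p],\qquad[b,pq]=[b,p][b,q].$$
Thus $(b_1,\dots,b_k)\mapsto\prod_i[b_i,s_i]$ is a homomorphism $(P_{c-1})^k\to P_c$. Its image contains every $[b,p]$, so it is onto.

By induction, any $x\in[P,P]$ equals $\bigl(\prod_i[a_i,s_i]\bigr)z$ with $z\in P_c$. Writing $z=\prod_i[b_i,s_i]$ gives $x=\prod_i[a_ib_i,s_i]$. ∎

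Now let $G=\langle g_1,\dots,g_k\rangle$ and $N$ be as in the Theorem. Let $F$ be free on $s_1,\dots,s_k$, and define $\pi\colon F\to G$ by $\pi(s_i)=g_i$. Put
$$R=\ker\pi,\qquad M=\pi^{-1}(N),\qquad A=R\cap[F,F],\qquad\Gamma=F/M\cong G/N.$$
Note that $A\subset R\subset M$ and $\pi([F,M])=[G,N]$.

The group $P=F/[F,M]$ is finitely generated. It is a central extension of $\Gamma$, so it is nilpotent. Lemma 1 and (F3) give:

**(P1)** Every $w\in[F,F]$ is congruent modulo $[F,M]$ to a product $w^*$ of $k$ commutators.

**(P2)** The image of $A$ in $P$ is finitely generated.

For each $w\in[F,F]$ we fix such a $w^*$, of the form given by Lemma 1.

The existence of the decomposition in the next lemma is known from [4, Theorem 1.10]. We construct it directly by a version of the usual transfer argument for amenable quotients, which also bounds the defect.

**Lemma 2.** *There are linear maps $\mu\mapsto h_\mu\in\mathrm H^1(M)^F$ and $\mu\mapsto\varphi_\mu\in\mathrm Q(F)$, defined on $\mathrm Q(N)^G$, such that*
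$$\mu\circ\pi=h_\mu+\varphi_\mu\ \text{ on }M,\qquad D(\varphi_\mu)\le4D(\mu).$$

*Proof.* Fix a right-invariant mean on $\Gamma$ and a representative $t_\gamma\in F$ of each $\gamma\in\Gamma$. The group $F$ acts on $\Gamma$ by right multiplication. Put $c(\gamma,w)=t_\gamma\,w\,t_{\gamma w}^{-1}\in M$.

Let $\nu=\mu\circ\pi\in\mathrm Q(M)^F$, so that $D(\nu)=D(\mu)$. For a word $w=y_1\cdots y_l$ in the letters $s_i^{\pm1}$, put
$$b(\gamma,w)=\sum_{i=1}^{l}\nu\bigl(c(\gamma y_1\cdots y_{i-1},\,y_i)\bigr).$$
Two adjacent letters $yy^{-1}$ contribute terms of the form $\nu(z)+\nu(z^{-1})=0$. Since $F$ is free, $b(\gamma,w)$ therefore depends only on $\gamma$ and the element $w\in F$. From the definitions,
$$c(\gamma,vw)=c(\gamma,v)\,c(\gamma v,w),\qquad b(\gamma,vw)=b(\gamma,v)+b(\gamma v,w).\tag{1}$$

The $l$ elements of $M$ in the sum defining $b(\gamma,w)$ have product $c(\gamma,w)$. Hence $|\nu(c(\gamma,w))-b(\gamma,w)|\le lD(\mu)$ for all $\gamma$, and we may define
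$$f(w)=\int\bigl(\nu(c(\gamma,w))-b(\gamma,w)\bigr)\,d\gamma .$$
By (1) and the invariance of the mean,
$$f(vw)-f(v)-f(w)=\int\Bigl(\nu\bigl(c(\gamma,v)c(\gamma v,w)\bigr)-\nu\bigl(c(\gamma,v)\bigr)-\nu\bigl(c(\gamma v,w)\bigr)\Bigr)d\gamma .$$
So $D(f)\le D(\mu)$. Set $\varphi_\mu=\bar f$. By (F1), $D(\varphi_\mu)\le4D(\mu)$.

For $w\in M$ we have $\gamma w=\gamma$, and so $\nu(c(\gamma,w))=\nu(t_\gamma wt_\gamma^{-1})=\nu(w)$. Thus $b(\cdot,w)$ is bounded, and
$$h_\mu(w):=\nu(w)-f(w)=\int b(\gamma,w)\,d\gamma$$
is a homomorphism on $M$, by (1). It follows that $f|_M=\nu-h_\mu$ is already homogeneous, so $\varphi_\mu=f$ on $M$. Finally, $h_\mu=\nu-\varphi_\mu|_M$ is $F$-invariant because $\nu$ and $\varphi_\mu$ are. Every step of the construction is linear in $\mu$. ∎

For $u\in A$, define $x_u=\pi(u^*)$. Since $u^*\in u[F,M]$ and $\pi(u)=1$,
$$x_u\in[G,N],\qquad\operatorname{cl}_G(x_u)\le k.\tag{2}$$
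Evaluate the identity of Lemma 2 at $u^*$ and at $u$. As $h_\mu$ vanishes on $[F,M]$, we get
$$\mu(x_u)=h_\mu(u)+\varphi_\mu(u^*),\qquad0=h_\mu(u)+\varphi_\mu(u).$$
By (F2) applied to $F$, we have $|\varphi_\mu(w)|\le8\operatorname{cl}_F(w)D(\mu)$ for $w\in[F,F]$. Therefore
$$|\mu(x_u)-h_\mu(u)|\le8kD(\mu),\tag{3}$$
$$|h_\mu(u)|\le8\operatorname{cl}_F(u)D(\mu).\tag{4}$$
The essential point is that the bounds in (2) and (3) do not depend on $u$.

The last lemma is the analogue, for our $N$, of the core criterion [7, Theorem B].

**Lemma 3.** *An element $\mu\in\mathrm Q(N)^G$ is zero in $\mathrm W(G,N)$ if and only if $h_\mu|_A=0$. In that case $\mu=\chi+\psi|_N$ for some $\chi\in\mathrm H^1(N)^G$ and $\psi\in\mathrm Q(G)$ with $D(\psi)\le4D(\mu)$.*

*Proof.* Suppose $\mu=\chi+\psi|_N$ with $\chi\in\mathrm H^1(N)^G$ and $\psi\in\mathrm Q(G)$. By (2) and (F2), $|\mu(x_u)|=|\psi(x_u)|\le2kD(\psi)$ for all $u\in A$. By (3), the homomorphism $h_\mu|_A$ is bounded, so it is zero.

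Conversely, suppose $h_\mu|_A=0$. Then $h_\mu|_R$ factors through $R/A$, which embeds in the abelian group $F/[F,F]$. Since $\mathbb R$ is divisible, $h_\mu|_R$ extends to a homomorphism $\theta\colon F\to\mathbb R$. On $M$ we have
$$\mu\circ\pi=(h_\mu-\theta)+(\varphi_\mu+\theta).$$
The left side and the first summand vanish on $R$, so the second summand does too.

The first summand descends to some $\chi\in\mathrm H^1(N)^G$. The second, $\varphi=\varphi_\mu+\theta\in\mathrm Q(F)$, is constant on the cosets of $R$. Indeed, for $w\in F$ and $z\in R$ we have $(wz)^m\in w^mR$, so
$$m\,|\varphi(wz)-\varphi(w)|\le D(\varphi)\quad\text{for all }m\ge1.$$
Thus $\varphi$ descends to some $\psi\in\mathrm Q(G)$ with $D(\psi)=D(\varphi_\mu)\le4D(\mu)$. ∎

## 3. Proof of the Theorem

### Step 1. Coordinates

Each $u\in A$ gives a linear functional $\mu\mapsto h_\mu(u)$ on $\mathrm Q(N)^G$. This functional is additive in $u$ and depends only on the image of $u$ in $P$. By (P2), these functionals span a finite-dimensional space. Choose $u_1,\dots,u_n\in A$ whose functionals form a basis of it. Then the map
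$$\mathrm Q(N)^G\to\mathbb R^n,\qquad\mu\mapsto\bigl(h_\mu(u_1),\dots,h_\mu(u_n)\bigr)$$
is onto, with kernel $\{\mu:h_\mu|_A=0\}$. By Lemma 3, $n=\dim\mathrm W(G,N)$.

Choose $\mu_1,\dots,\mu_n\in\mathrm Q(N)^G$ with $h_{\mu_i}(u_l)=\delta_{il}$, and put $\Delta=\sum_iD(\mu_i)$. Define
$$\rho\colon[G,N]\to\mathbb R^n,\qquad\rho(x)=(\mu_1(x),\dots,\mu_n(x)),$$
$$j\colon\mathbb Z^n\to[G,N],\qquad j(m)=x_u\ \text{ for }u=u_1^{m_1}\cdots u_n^{m_n}.$$
The definition of the defect, (3) and (2) give, respectively,
$$\|\rho(xy)-\rho(x)-\rho(y)\|\le\Delta,\qquad\|\rho(j(m))-m\|\le8k\Delta,\qquad\operatorname{cl}_G(j(m))\le k.\tag{5}$$

### Step 2. The map $(\rho,\iota)\colon[G,N]\to\mathbb R^n\times[G,G]$ is a quasi-isometric embedding

Let $x\in[G,N]$. By (F2) and the trivial inequality $\operatorname{scl}_G\le\operatorname{scl}_{G,N}$,
$$\|\rho(x)\|+\operatorname{scl}_G(x)\le(2\Delta+1)\operatorname{scl}_{G,N}(x).\tag{6}$$

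For the reverse bound, put $B=8\sum_i\operatorname{cl}_F(u_i)$ and take any $\mu\in\mathrm Q(N)^G$. By (4), $|h_\mu(u_i)|\le BD(\mu)$ for all $i$. Hence
$$\mu'=\mu-\sum_ih_\mu(u_i)\,\mu_i$$
has defect at most $(1+B\Delta)D(\mu)$. Also $h_{\mu'}(u_i)=0$ for all $i$, so $h_{\mu'}|_A=0$. By Lemma 3, $\mu'$ agrees on $[G,N]$ with some $\psi\in\mathrm Q(G)$ such that $D(\psi)\le4(1+B\Delta)D(\mu)$. Since $|\psi(x)|\le2D(\psi)\operatorname{scl}_G(x)$, we obtain
$$|\mu(x)|\le\Bigl(B\|\rho(x)\|+8(1+B\Delta)\operatorname{scl}_G(x)\Bigr)D(\mu).$$
This holds for every $\mu$, so (F2) gives
$$\operatorname{scl}_{G,N}(x)\le\tfrac12B\|\rho(x)\|+4(1+B\Delta)\operatorname{scl}_G(x).\tag{7}$$

Now apply (6) and (7) to $x^{-1}y$. Since $\rho(x^{-1}y)$ is within $\Delta$ of $\rho(y)-\rho(x)$, the map $(\rho,\iota)$ is a quasi-isometric embedding.

### Step 3. The map $(\rho,\iota)$ is coarsely surjective

Let $g\in[G,G]$. Applying (P1) to a lift of $g$ in $[F,F]$, we can write $g=yz$ with $y\in[G,N]$ and $\operatorname{cl}_G(z)\le k$. Thus $d_G(y,g)\le k$, which proves assertion 1.

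Given also $v\in\mathbb R^n$, choose $m\in\mathbb Z^n$ with $\|v-\rho(y)-m\|\le n$. Put $x=y\,j(m)\in[G,N]$. By (5),
$$\|\rho(x)-v\|\le(8k+1)\Delta+n,\qquad d_G(x,g)\le\operatorname{cl}_G\bigl(j(m)^{-1}z\bigr)\le2k.$$
So $(v,g)$ is at uniformly bounded distance from the image of $(\rho,\iota)$.

### Step 4. Conclusion

Let $r=\lfloor\rho\rfloor$, taken coordinatewise. By (5) and Steps 2 and 3, the map
$$\Psi=(r,\iota)\colon[G,N]\to\mathbb Z^n\times[G,G]$$
is a coarse homomorphism and a quasi-isometry. In particular, it is a coarse isomorphism.

By (5), $\Psi\circ j$ is close to the isometric embedding $m\mapsto(m,1)$. Hence $j$ is a quasi-isometric embedding, $r\circ j$ is close to the identity, and $\iota\circ j$ is bounded. Both $\Psi(j(m+m'))$ and $\Psi(j(m)j(m'))$ are at uniformly bounded distance from $(m+m',1)$, so $j$ is a coarse homomorphism.

Suppose that $X\subset[G,N]$ has bounded image under $\iota$. For $x\in X$, both $\Psi(x)$ and $\Psi(j(r(x)))$ are at uniformly bounded distance from $(r(x),1)$. So $d_{G,N}(x,j(r(x)))$ is bounded on $X$. Thus $j$ is a coarse kernel of $\iota$ with retraction $r$. This proves assertion 2, and assertion 3 for this $r$.

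Finally, let $r'$ be any other retraction of $j$. Identify $[G,N]$ with $\mathbb Z^n\times[G,G]$ by the coarse isomorphism $\Psi$. Up to closeness, $j$ becomes $m\mapsto(m,1)$ and $\iota$ becomes the second projection. Since $(m,g)=(m,1)(0,g)$, the map $(r',\iota)$ is close to
$$(m,g)\mapsto(m+\beta(g),\,g),$$
where $\beta(g)=r'(0,g)$ is a coarse homomorphism. This map is a coarse isomorphism, with inverse $(m,g)\mapsto(m-\beta(g),g)$. ∎

## 4. Proof of the complements

**(a)** This was shown in Step 4.

**(b)** By our choice of the elements $w^*$, the set in (b) contains $j(\mathbb Z^n)$. We have $\operatorname{scl}_G\le k$ on this set, so by Step 4 it lies in a bounded neighbourhood of $j(\mathbb Z^n)$.

**(c)** Here we use one more published result. By a theorem of Roman'kov [10], every word has finite width in a polycyclic group. In particular, for each polycyclic group $H$ there is a $k$ such that every element of $[H,H]$ is a product of $k$ commutators.

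Let $G$ be any group with $\Gamma=G/N$ polycyclic. Choose a surjection $\pi\colon F\to G$ from a free group of any rank, and define $R$, $M$, $A$ and $P$ as before. Lemmas 2 and 3 and Section 3 use only the amenability of $\Gamma$, property (P1) for some $k$, and property (P2). As $\Gamma$ is solvable, it remains to check (P1) and (P2).

The subgroup $Z=M/[F,M]$ is central in $P$, and $P/Z\cong\Gamma$ is finitely generated. So $P=HZ$ for some finitely generated subgroup $H$, and $[P,P]=[H,H]$. The group $H/(H\cap Z)\cong\Gamma$ is finitely presented, so $H\cap Z$ is the normal closure in $H$ of a finite set. Being central, it is a finitely generated abelian group. Hence $H$ is polycyclic.

Roman'kov's theorem now gives (P1). The image of $A$ lies in $[P,P]\subset H$, and subgroups of polycyclic groups are finitely generated. This gives (P2). ∎
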